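# A Short Proof of the Adams–Petersen Theorem on Binomial-coefficient Multiples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_n(x)$ be the entry that a Bernoulli random path $x$ meets in row $n$ of Pascal's triangle. Adams and Petersen found a dense $G_\delta$ set of multipliers $\theta$ and a single full-measure set of paths for which $(d_n(x)\theta)$ is dense modulo 1 without being uniformly distributed. We derive this from a digit count, orthogonality of characters, and compactness. The proof also shows that the empirical distributions accumulate both at a point mass and at Lebesgue measure.

*Key words:* uniform distribution modulo 1, binomial coefficients, random walk, Baire category.

## 1. Introduction

A sequence $x$ in the compact space $X=\{0,1\}^{\mathbb N}$ describes a path down Pascal's triangle. The path starts at $(0,0)$ and reaches row $n$ in position $k_n(x)=x_1+\dots+x_n$, where it finds the binomial coefficient $d_n(x)=C(n,k_n(x))$. Throughout, $\alpha\in(0,1)$ is fixed, and $\mu_\alpha$ is the measure on $X$ under which the $x_i$ are independent and equal to 1 with probability $\alpha$. We write $e(t)=e^{2\pi it}$.

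The sequences $e(d_n(x)\theta)$ arise in the search for eigenvalues of the Pascal adic transformation [1, 8], which Vershik conjectured to be weakly mixing; see [5, 9] for background. Adams and Petersen [1, Theorems 4.1 and 5.4] constructed a dense $G_\delta$ set $\Lambda\subset[0,1)$ and a set $Y\subset X$ of full measure with two properties. For every $\theta\in\Lambda$ and $x\in Y$, the average distance from 1 of the first $N$ terms of the sequence has lower limit 0, and yet the sequence is dense in the circle. For the first property they measure the intersections of lines with generalized Sierpinski gaskets and then compare random paths with lines. For the second they compute the rows $q^n-2$ modulo a prime $q$, estimate unimodal distributions on these rows, and apply the theory of mixing sequences of sets.

The proof below needs none of these steps. In Section 2 a random walk on a finite group replaces the gaskets. In Section 3 we prepare the density assertion, using only the fact that $d_n(x)$ is eventually strictly increasing. Each section supplies a dense set of multipliers with one of the two properties. The two sets are disjoint, but a compactness lemma (Section 4) replaces each by a dense $G_\delta$ while keeping the exceptional set of paths independent of $\theta$. The theorem follows by taking an intersection.

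Several ideas come from earlier work. The statement of Theorem 2.1, and its use at fractions with prime denominator, are from [1]. Counting digits to show that a prime divides most binomial coefficients goes back to Fine [2]. Section 3 is the mean-square argument of Weyl [10]. Adams and Petersen note its consequence for almost every $\theta$ among their closing questions, but do not use it in their proof. Lemma 4.1 is an abstract substitute for their two approximation constructions. For category results on the multiples of one fixed integer sequence see [3], and for other theorems on rectangles inside large sets see [6]. Apart from basic measure theory and topology, we rely only on the two classical facts stated at the start of the next section.

## 2. Divisibility by a prime along a random path

In this section we treat the multipliers $p/q$ with $q$ prime. We use the following facts.

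*Lucas's congruence* [4]. If $a=\sum a_iq^i$ and $b=\sum b_iq^i$ are expansions in a prime base $q$, then $C(a,b)\equiv\prod_i C(a_i,b_i)\pmod q$. In particular, $q$ divides $C(a,b)$ if $b_i>a_i$ for some $i$.

*The ergodic theorem for finite Markov chains* [7, Theorem 1.10.2]. From any initial state, an irreducible finite chain, periodic or not, almost surely visits each state with limiting frequency equal to its stationary probability.

Define
$$
A_N(\theta,x)=\frac1N\sum_{n=0}^{N-1}\bigl|e(d_n(x)\theta)-1\bigr| .
$$

**Theorem 2.1.** *Let $q$ be prime. For $\mu_\alpha$-almost every $x$, the set $\{n: q\nmid d_n(x)\}$ has density zero. Consequently $A_N(p/q,x)\to0$ for every integer $p$.*

*Proof.* Fix $m\ge1$. Reduced modulo $q^m$, the pair $(n,k_n(x))$ is a random walk on $(\mathbb Z/q^m\mathbb Z)^2$ with steps $(1,0)$ and $(1,1)$. Both steps have positive probability and together they generate this finite group, so the walk is irreducible. The uniform distribution is translation invariant, hence stationary. Thus almost surely every state is visited with frequency $q^{-2m}$.

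If $q\nmid d_n(x)$, then each of the last $m$ base-$q$ digits of $k_n(x)$ is at most the corresponding digit of $n$. Exactly $(q(q+1)/2)^m$ states satisfy this condition. Hence almost surely $\{n:q\nmid d_n(x)\}$ has upper density at most
$$
\Bigl(\frac{q+1}{2q}\Bigr)^m\le\Bigl(\frac34\Bigr)^m .
$$
Letting $m\to\infty$ proves the first assertion. The second follows because the $n$th summand in $A_N(p/q,x)$ is at most 2 and vanishes when $q\mid d_n(x)$. ∎

## 3. Exponential sums for typical multipliers

We next treat multipliers that are typical for Lebesgue measure. To measure how far the first $N$ points are from being uniformly distributed, put
$$
B_N(\theta,x)=\sum_{h=1}^\infty 2^{-h}\,\Bigl|\frac1N\sum_{n=0}^{N-1}e(h\,d_n(x)\theta)\Bigr|^2 .
$$
Each $d_n$ is locally constant on $X$ and the series converges uniformly, so $A_N$ and $B_N$ are continuous on $[0,1)\times X$.

**Proposition 3.1.** *For Lebesgue-almost every $\theta$, we have $\liminf_{N}B_N(\theta,x)=0$ for $\mu_\alpha$-almost every $x$.*

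*Proof.* Let $x$ be any sequence other than the two constant ones, which form a null set. For all large $n$ we have $0<k_n(x)<n$, and then Pascal's rule gives $d_{n+1}(x)>d_n(x)$. So there is $r=r(x)$ such that no value occurs more than $r$ times among the $d_n(x)$. By orthogonality,
$$
\int_0^1B_N(\theta,x)\,d\theta=\frac{\#\{(j,n):0\le j,n<N,\ d_j(x)=d_n(x)\}}{N^2}\le\frac rN .
$$
By Fatou's lemma, $\liminf_N B_N(\theta,x)=0$ for almost every $\theta$. Since $\liminf_N B_N$ is a Borel function of $(\theta,x)$, Fubini's theorem lets us exchange the two quantifiers. ∎

## 4. From a dense set of multipliers to a dense $G_\delta$

One lemma now serves for both $A_N$ and $B_N$. We choose the set of paths first, as a union of compact sets, and the multipliers afterwards.

**Lemma 4.1.** *Let $F_1,F_2,\dots$ be nonnegative continuous functions on $[0,1)\times X$, and let $D$ be dense in $[0,1)$. Suppose that for each $\theta\in D$,*
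$$
\liminf_{N\to\infty}F_N(\theta,x)=0 \tag{1}
$$
*for $\mu_\alpha$-almost every $x$. Then (1) holds everywhere on a product $\Lambda\times Y$, where $\Lambda$ is a dense $G_\delta$ in $[0,1)$ and $\mu_\alpha(Y)=1$.*

*Proof.* Passing to a dense subset, we may assume that $D$ is countable. The paths that satisfy (1) for all $\theta\in D$ then form a Borel set of full measure. By inner regularity, this set contains compact sets $K_1\subset K_2\subset\cdots$ whose union $Y$ has full measure. Let
$$
V_i=\{\theta:\text{ for every }x\in K_i\text{ there is }N\ge i\text{ with }F_N(\theta,x)<1/i\}.
$$
This set contains $D$, so it is dense.

It is also open. Indeed, if $\theta\in V_i$, then for each $x\in K_i$ the inequality $F_N<1/i$ holds, for some $N\ge i$, on an open neighborhood $I_x\times U_x$ of $(\theta,x)$. Finitely many of the $U_x$ cover $K_i$, and the intersection of the corresponding $I_x$ lies in $V_i$.

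By Baire's theorem, $\Lambda=\bigcap_iV_i$ is a dense $G_\delta$. If $\theta\in\Lambda$ and $x\in Y$, then $(\theta,x)\in V_i\times K_i$ for all large $i$, which gives (1). ∎

## 5. Main result: concentration and equidistribution along subsequences

The following statement contains Theorems 4.1 and 5.4 of [1]. The assertion about $B_N$ strengthens their density conclusion.

**Theorem 5.1.** *For each $\alpha\in(0,1)$, one can choose a dense $G_\delta$ set $\Lambda\subset[0,1)$ and a set $Y\subset X$ with $\mu_\alpha(Y)=1$ such that*
$$
\liminf_{N\to\infty}A_N(\theta,x)=\liminf_{N\to\infty}B_N(\theta,x)=0
\qquad\text{for all }(\theta,x)\in\Lambda\times Y. \tag{2}
$$
*For these pairs, the measures $\nu_N=\frac1N\sum_{n<N}\delta_{e(d_n(x)\theta)}$ converge weakly to $\delta_1$ along one subsequence and to normalized Lebesgue measure along another. In particular, the sequence $(e(d_n(x)\theta))$ is dense in $S^1$ and is not uniformly distributed.*

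*Proof.* The fractions with prime denominator are dense in $[0,1)$, so by Theorem 2.1 we may apply Lemma 4.1 to $A_N$. A set of full Lebesgue measure is dense, so by Proposition 3.1 we may also apply it to $B_N$. Intersecting the two sets of multipliers, and the two sets of paths, gives (2).

Fix $(\theta,x)\in\Lambda\times Y$. Since $A_N=\int|z-1|\,d\nu_N(z)$, we have $\nu_N\to\delta_1$ along a subsequence on which $A_N\to0$. This rules out uniform distribution.

Along a subsequence on which $B_N\to0$, we have $\int z^h\,d\nu_N\to0$ for every $h\ge1$, and by conjugation for every $h\ne0$. Trigonometric polynomials are dense in $C(S^1)$, so $\nu_N$ tends to Lebesgue measure along this subsequence. Hence every nonempty open arc has positive $\nu_N$-measure for some $N$, and so contains a term of the sequence. ∎

Every $\theta\in\Lambda$ is irrational, since a rational multiplier produces only finitely many points.

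## 6. Questions

1. For generic $\theta$ and almost every $x$, which measures are limit points of $(\nu_N)$? Is each of them a convex combination of $\delta_1$ and Lebesgue measure?

2. The integral estimate in Section 3 holds for every nonconstant $x$, but Fubini's theorem then discards a null set of paths. Is there a dense $G_\delta$ set of $\theta$ for which $(d_n(x)\theta)$ is dense modulo 1 for *every* nonconstant $x$? Compare items 2 and 3 of [1, Section 6].

## References

[1] T. M. Adams and K. E. Petersen, *Binomial-coefficient multiples of irrationals*, Monatsh. Math. **125** (1998), 269–278; arXiv:math/9806098.

[2] N. J. Fine, *Binomial coefficients modulo a prime*, Amer. Math. Monthly **54** (1947), 589–592.

[3] M. Goldstern, J. Schmeling and R. Winkler, *Further Baire results on the distribution of subsequences*, arXiv:math/0407295.

[4] E. Lucas, *Théorie des fonctions numériques simplement périodiques*, Amer. J. Math. **1** (1878), 184–240.

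[5] X. Méla and K. Petersen, *Dynamical properties of the Pascal adic transformation*, Ergodic Theory Dynam. Systems **25** (2005), 227–256.

[6] M. Michalski, R. Rałowski and S. Żeberski, *Around the Eggleston theorem*, arXiv:2307.07020.

[7] J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.

[8] K. Petersen and K. Schmidt, *Symmetric Gibbs measures*, Trans. Amer. Math. Soc. **349** (1997), 2775–2811.

[9] A. M. Vershik, *Asymptotic theory of path spaces of graded graphs and its applications*, arXiv:1604.03022.

[10] H. Weyl, *Über die Gleichverteilung von Zahlen mod. Eins*, Math. Ann. **77** (1916), 313–352.
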